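\documentclass[a4paper]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\DB}{\mathcal{D}}
\newcommand{\VD}{V_{\DB}}
\newcommand{\lang}{\mathcal{L}}
\newcommand{\reflang}{\mathcal{L}_{\mathsf{ref}}}
\newcommand{\open}[1]{{}^{#1}\!{\triangleright}\,}
\newcommand{\close}[1]{\,{\triangleleft}^{#1}}
\newcommand{\CRPQ}{\mathsf{CRPQ}}
\newcommand{\CXRPQ}{\mathsf{CXRPQ}}
\newcommand{\vsf}{\mathsf{CXRPQ}^{\mathsf{vsf}}}
\newcommand{\Eval}{\textsc{Bool-Eval}}
\newcommand{\NL}{\mathsf{NL}}
\newcommand{\NP}{\mathsf{NP}}
\newcommand{\PSpace}{\mathsf{PSpace}}
\newcommand{\ExpSpace}{\mathsf{ExpSpace}}
\newcommand{\poly}{\mathsf{poly}}
\newcommand{\vx}{\mathsf{x}}
\newcommand{\vy}{\mathsf{y}}
\newcommand{\vz}{\mathsf{z}}
\newcommand{\vu}{\mathsf{u}}
\newcommand{\ta}{\mathtt{a}}
\newcommand{\tb}{\mathtt{b}}
\newcommand{\tc}{\mathtt{c}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
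\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\begin{document}

\title{Evaluating Conjunctive Regular Path Queries\\ with String Variables by Shortcuts}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Conjunctive xregex path queries ($\CXRPQ$s) are graph patterns whose edge labels are regular expressions with shared string variables. Schmid showed that, if no variable occurs under a star, they can be evaluated in $\NL$ in data-complexity and in $\ExpSpace$ in combined-complexity. His proof goes through a normal form of doubly exponential size. We give a proof that consists of two short lemmas and needs no normal form: we add arcs labelled by variables to the database, and verify these arcs one variable at a time. The same argument lowers the combined-complexity to $\PSpace$, which is optimal, and it does so for all $\CXRPQ$s. This answers Schmid's question for an upper bound in the unrestricted case. The upper bounds for queries with bounded variable images also follow in a few lines.
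\end{abstract}

\section{Introduction}

A conjunctive regular path query ($\CRPQ$) asks whether a graph pattern can be mapped into an edge-labelled graph so that every edge of the pattern corresponds to a path with a label from a prescribed regular language. The labels of these paths are chosen independently of each other. In order to relate them, Schmid~\cite{Schmid2020} added \emph{string variables}: the expression $\vx\{\alpha\}$ matches a word as $\alpha$ does and calls it $\vx$, and every other occurrence of $\vx$, on any edge, has to match that same word. For example, two edges labelled by $\vx\{\ta^+\tb\}$ and $\vx\,\tc\,\vx$ ask for a path with label $\ta^n\tb$ and a path with label $\ta^n\tb\,\tc\,\ta^n\tb$, for a common $n \geq 1$. The resulting queries are the \emph{conjunctive xregex path queries} ($\CXRPQ$s).

\subsection{Main Goal of this Work}

Evaluating unrestricted $\CXRPQ$s is $\PSpace$-hard already for a fixed query. The central positive result of~\cite{Schmid2020} concerns the fragment $\vsf$ in which no variable occurs under a star or plus:
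\begin{quote}
\cite[Theorem~2]{Schmid2020}: Boolean evaluation of $\vsf$ lies in $\NL$ (data-complexity) and in $\ExpSpace$ (combined-complexity).
\end{quote}
The proof in~\cite{Schmid2020} first treats a class of so-called simple queries. It then rewrites a query in three steps, which multiply out alternations, rename variables with several definitions, and split definitions in a carefully chosen order. Two of these steps are exponential, and one of the two is then replaced by guessing. Most of the effort goes into showing that the rewriting is correct and ends in the desired form. Our goal is a direct proof that avoids this rewriting.\footnote{All numbered references to~\cite{Schmid2020} are to the arXiv version of December 2019. There is also a journal version~\cite{Schmid2022}. To our knowledge it retains the $\ExpSpace$ bound, but we have not been able to consult its text.}

\subsection{Related Techniques}

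Our tools are standard, and we owe the main one to string constraint solving. Lin and Barcel\'o~\cite{LinBarcelo2016} solve acyclic (``straight-line'') systems of string constraints by guessing the states at which the run of an automaton passes from one variable to the next. Closest to our argument is the work of Chen et al.~\cite{ChenEtAl2018}. They eliminate a substitution by guessing a set of pairs of states, inserting these pairs as new transitions, and requiring the substituted word to connect all of them. Both procedures use exponential space in general. In our setting all pairs are pairs of nodes of one fixed graph, and this is why polynomial space suffices.

Following several paths in lockstep is the usual way of intersecting automata~\cite{Kozen1977} and of evaluating extended $\CRPQ$s~\cite{BarceloEtAl2012}. The idea of resolving alternations nondeterministically is taken from~\cite{Schmid2020}.

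Another route to $\PSpace$ bounds is a translation into word equations with regular constraints, as in Freydenberger and Schmid~\cite{FreydenbergerSchmid2019} for regular expressions with backreferences and in Barcel\'o and Mu\~noz~\cite{BarceloMunoz2017} for graph logics. That route rests on the deep theorem that such equations are solvable in $\PSpace$~\cite{Plandowski2004,DiekertEtAl2005}, and it does not by itself give an $\NL$ bound. Our upper bounds use only the translation of regular expressions into automata and Savitch's theorem.

\subsection{Technical Contributions}

We read a query as an acyclic system with one regular expression per variable (Lemma~\ref{lem:rules}). A match of the query is then certified by a set of \emph{shortcuts}, i.\,e., additional arcs of the database that are labelled by variables (Lemma~\ref{lem:shortcuts}). The certificate can be verified in space roughly equal to its size, so both complexity bounds come down to counting shortcuts. There are only polynomially many possible shortcuts, which gives $\PSpace$ for every $\CXRPQ$. If no variable is under a star, $2^{|q|}$ shortcuts suffice for a query $q$ on any database, which gives $\NL$.

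This proves and strengthens Theorem~2 of~\cite{Schmid2020}. It includes the $\PSpace$ bound that is proved there separately for queries with flat variables (Theorem~5), and it provides the upper bound for unrestricted queries that is asked for in the conclusions of that paper. In Section~\ref{sec:bounded}, we derive the remaining upper bounds of~\cite{Schmid2020}, for bounded image size, from Lemma~\ref{lem:rules}.

\section{Preliminaries}

Let $[m] = \{1, \ldots, m\}$ and let $\Sigma$ be a fixed finite alphabet. A \emph{graph database} $\DB$ consists of a finite set $\VD$ of nodes and a set of arcs from $\VD \times \Sigma \times \VD$. We write $s \xrightarrow{w} t$ if there is a path from $s$ to $t$ with label $w$; in particular, $s \xrightarrow{\varepsilon} s$. The language of a classical regular expression $\gamma$ is $\lang(\gamma)$. String variables are written $\vx, \vy, \vz, \ldots$ A mapping $\psi$ from string variables to $\Sigma^*$ is always extended to the morphism that fixes the letters of $\Sigma$. The following notions are those of~\cite{Schmid2020}.

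\subsection{Xregex and Ref-Words}

An \emph{xregex} is built from $\varepsilon$, letters $a \in \Sigma$ and \emph{references} $\vx$ by concatenation, alternation $\alpha \vee \beta$, iteration $\alpha^+$ and \emph{definitions} $\vx\{\alpha\}$. The star $\alpha^*$ abbreviates $\alpha^+ \vee \varepsilon$.\footnote{The symbol $\varnothing$ is also admitted in~\cite{Schmid2020} as an entire xregex. A query with such a label is false, so we ignore this case.} If we replace every definition $\vx\{\delta\}$ in $\alpha$ by $\open{\vx} \delta \close{\vx}$, where $\open{\vx}$ and $\close{\vx}$ are new symbols, we get a classical regular expression. Its language $\reflang(\alpha)$ is the set of \emph{ref-words} of $\alpha$. A factor $\open{\vx} g \close{\vx}$ of a ref-word is also called a definition of $\vx$.

For an xregex or a ref-word $g$, let $\widehat{g}$ be obtained by replacing every outermost definition by a reference to the variable that it defines. For example, $\vx\{\ta\,\vy\{\tb^+\}\}\,\tc\,\vy$ becomes $\vx\,\tc\,\vy$. We regard $\widehat{g}$ as a classical regular expression or as a word, respectively, over letters and variables.

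\subsection{Conjunctive Xregex}

For a tuple $\bar{\alpha} = (\alpha_1, \ldots, \alpha_m)$ of xregex, let $X$ be the set of its variables, and let $\vy \preceq \vx$ if some definition of $\vx$ contains a reference or a definition of $\vy$. The tuple is a \emph{conjunctive xregex} if $\preceq$ is acyclic and $\alpha_1 \cdots \alpha_m$ is \emph{sequential}, i.\,e., none of its ref-words has two definitions of the same variable. Every subexpression has at least one ref-word. Hence, by sequentiality, no definition is under a $+$, and all definitions of a variable belong to the same $\alpha_i$.

\begin{definition}\label{def:match}
A tuple $(w_1, \ldots, w_m) \in (\Sigma^*)^m$ is a \emph{match} of $\bar{\alpha}$ with \emph{variable mapping} $\psi : X \to \Sigma^*$ if there are $u_i \in \reflang(\alpha_i)$, $i \in [m]$, such that
\begin{enumerate}
\item[(M1)] $w_i = \psi(\widehat{u_i})$ for every $i \in [m]$,
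\item[(M2)] $\psi(\vx) = \psi(\widehat{g})$ for every definition $\open{\vx} g \close{\vx}$ in $u_1 \cdots u_m$,
\item[(M3)] $\psi(\vx) = \varepsilon$ if $\vx$ has a definition in $\bar{\alpha}$ but none in $u_1 \cdots u_m$.
\end{enumerate}
\end{definition}

This is the semantics of~\cite[Section~3.1]{Schmid2020}, written as equations. There, a ref-word $v$ is dereferenced by setting its undefined variables to $\varepsilon$ and substituting the others from the inside out. By acyclicity, this computes the unique $\psi$ that erases the undefined variables and satisfies (M2) for the definitions in $v$, and the resulting word is $\psi(\widehat{v})$. For a tuple, each $\alpha_i$ receives a prefix of dummy definitions $\vx\{\Sigma^*\}$ for the variables not defined in $\alpha_i$, all $m$ ref-words must yield the same $\psi$, and the prefixes are then discarded. The dummy definitions do not constrain $\psi$. So the $i$th ref-word imposes exactly (M2) and (M3) on the variables defined in $\alpha_i$, and it yields the word in (M1). Note that a variable with no definition anywhere in $\bar{\alpha}$ ranges over $\Sigma^*$.

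\subsection{Conjunctive Xregex Path Queries}

A Boolean $\CXRPQ$ $q$ is a graph with a set $V_q$ of node variables and edges $(x_i, \alpha_i, y_i)$, $i \in [m]$, such that $\bar{\alpha} = (\alpha_1, \ldots, \alpha_m)$ is a conjunctive xregex. We write $\DB \models q$ if there are $h : V_q \to \VD$ and a match $(w_1, \ldots, w_m)$ of $\bar{\alpha}$ with $h(x_i) \xrightarrow{w_i} h(y_i)$ in $\DB$ for all $i \in [m]$. Deciding this is the problem $\Eval$. Its \emph{combined-complexity} is measured in $|q|$ and $|\DB|$, and its \emph{data-complexity} is the complexity for a fixed $q$. The query is \emph{vstar-free}, or in $\vsf$, if no reference is under a $+$.

Throughout, $r$ denotes the total number of references and definitions in $\bar{\alpha}$. Thus $|X| \leq r$ and $m + r \leq |q|$.

\section{Variable-Star Free and Unrestricted $\CXRPQ$}

We prove the following form of Schmid's theorem.

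\begin{theorem}\label{thm:main}
$\vsf$-$\Eval$ is in $\NL$ in data-complexity and in $\PSpace$, hence in $\ExpSpace$, in combined-complexity. The $\PSpace$ bound holds for $\CXRPQ$-$\Eval$ as well.
\end{theorem}

Subsection~\ref{sec:rules} takes care of the syntax of xregex, Subsection~\ref{sec:shortcuts} provides the certificate, and Subsection~\ref{sec:proof} guesses and verifies it.

\subsection{Construction of a Rule System}\label{sec:rules}

A \emph{rule system} $\Gamma$ consists of a set $Y = \{\vy_1, \ldots, \vy_n\}$ of variables and, for each $\vx \in Y$, a classical regular expression $\gamma_{\vx}$ over $\Sigma \cup Y$, such that $\gamma_{\vy_j}$ only contains variables $\vy_\ell$ with $\ell > j$. A \emph{solution} of $\Gamma$ is a mapping $\psi : Y \to \Sigma^*$ with
\[
\psi(\vx) \in \psi(\lang(\gamma_{\vx})) \qquad \text{for all } \vx \in Y .
\]

We obtain a rule system from $\bar{\alpha}$ by choosing which definitions are used. As long as some alternation contains a definition, we nondeterministically replace it by one of its two operands. Let $\bar{\beta} = (\beta_1, \ldots, \beta_m)$ be the result. With new variables $\vz_1, \ldots, \vz_m$, we set $Y = X \cup \{\vz_1, \ldots, \vz_m\}$ and $\gamma_{\vz_i} = \widehat{\beta_i}$, and for $\vx \in X$ we set
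\[
\gamma_{\vx} =
\begin{cases}
\widehat{\delta} & \text{if $\vx\{\delta\}$ occurs in $\bar{\beta}$,}\\
\varepsilon & \text{if $\vx$ has a definition in $\bar{\alpha}$ but none in $\bar{\beta}$,}\\
\Sigma^* & \text{if $\vx$ has no definition in $\bar{\alpha}$.}
\end{cases}
\]
Every system that arises in this way is called an \emph{outcome} of $\bar{\alpha}$. Clearly, an outcome can be guessed in polynomial time.

\begin{example}\label{ex:rules}
Let $\alpha_1 = \vx\{\vy\{\ta^+\}\,\tb\,\vy\} \vee \tc$ and $\alpha_2 = \vx\,\vu\,\vx$. Both outcomes have $\gamma_{\vz_2} = \vx\,\vu\,\vx$ and $\gamma_{\vu} = \Sigma^*$. The first has $\gamma_{\vz_1} = \vx$, $\gamma_{\vx} = \vy\,\tb\,\vy$ and $\gamma_{\vy} = \ta^+$. The second has $\gamma_{\vz_1} = \tc$ and $\gamma_{\vx} = \gamma_{\vy} = \varepsilon$.
\end{example}

\begin{lemma}\label{lem:rules}
Every outcome of $\bar{\alpha}$ is a rule system with at most $r$ variable occurrences in its expressions. If $q$ is vstar-free, none of them is under a $+$. Moreover, $(w_1, \ldots, w_m)$ is a match of $\bar{\alpha}$ with variable mapping $\psi$ if and only if $\psi$, extended by $\psi(\vz_i) = w_i$, is a solution of some outcome.
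\end{lemma}

\begin{proof}
An alternation that contains a definition is not under a $+$. The ref-language of the surrounding xregex is therefore the union of the two ref-languages obtained by keeping one operand. Hence the tuples of ref-words of $\bar{\alpha}$ are exactly the tuples of ref-words of the possible $\bar{\beta}$.

Fix $\bar{\beta}$. No definition in it is under a $\vee$ or a $+$. So each $\beta_i$, and each $\delta$ in a definition $\vx\{\delta\}$, is a concatenation of definitions and definition-free expressions. It follows that every tuple $(u_1, \ldots, u_m)$ of ref-words of $\bar{\beta}$ uses every definition of $\bar{\beta}$ exactly once. By sequentiality, no variable has two definitions in $\bar{\beta}$, so $\gamma_{\vx}$ is well defined. It also follows that choosing such a tuple is the same as choosing, independently, a word $\widehat{u_i} \in \lang(\widehat{\beta_i})$ for each $i$ and a word $\widehat{g} \in \lang(\widehat{\delta})$ for each definition $\vx\{\delta\}$. These choices can be made so that (M1), (M2) and (M3) hold if and only if $\psi$ satisfies, respectively, the rules for the $\vz_i$, the rules of the first case, and the rules of the second case. The rules of the third case are always satisfied.

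Finally, the $\vz_i$ occur in no expression, and if $\vy$ occurs in $\gamma_{\vx}$ with $\vx \in X$, then $\vy \preceq \vx$. So $Y$ can be ordered as required. Each variable occurrence in the system stems from its own reference or definition in $\bar{\alpha}$, and it is under a $+$ only if it stems from a reference under a $+$.
\end{proof}

\subsection{Shortcuts}\label{sec:shortcuts}

Fix a rule system $\Gamma$ and a database $\DB$. A \emph{shortcut} is a triple $(s, \vx, t) \in \VD \times Y \times \VD$. It is \emph{realised} by $\psi$ if $s \xrightarrow{\psi(\vx)} t$ in $\DB$. For a set $F$ of shortcuts, $\DB + F$ is the database over $\Sigma \cup Y$ obtained by adding them as arcs.

\begin{definition}
A set $F$ of shortcuts is \emph{justified} if, for every $\vx \in Y$, there is one word $g_{\vx} \in \lang(\gamma_{\vx})$ such that $s \xrightarrow{g_{\vx}} t$ in $\DB + F$ for all $(s, \vx, t) \in F$.
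\end{definition}

In the first outcome of Example~\ref{ex:rules}, for instance, a $\vz_2$-shortcut is justified by a path with two $\vx$-shortcuts and a $\vu$-shortcut. Each $\vx$-shortcut needs a path with label $\vy\,\tb\,\vy$, and all $\vy$-shortcuts need paths with a common label from $\ta^+$. The number of shortcuts may double from one variable to the next, but a shortcut that is needed many times is stored only once.

\begin{lemma}\label{lem:shortcuts}
Let $T$ be a set of shortcuts. Some solution of $\Gamma$ realises all of $T$ if and only if there is a justified set $F \supseteq T$. If $\Gamma$ has at most $r$ variable occurrences and none of them is under a $+$, then $F$ can be chosen with $|F| \leq 2^r |T|$.
\end{lemma}

\begin{proof}
Let $F \supseteq T$ be justified by the words $g_{\vx}$. For $j = n, \ldots, 1$, define $\psi(\vy_j) = \psi(g_{\vy_j})$. This is a solution. We show by downward induction on $j$ that it realises each $(s, \vy_j, t) \in F$. Take a path from $s$ to $t$ in $\DB + F$ with label $g_{\vy_j}$. Every shortcut on this path has a label $\vy_\ell$ with $\ell > j$, so it can be replaced by a path in $\DB$ with label $\psi(\vy_\ell)$. The result is a path in $\DB$ with label $\psi(g_{\vy_j}) = \psi(\vy_j)$.

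Conversely, let $\psi$ be a solution that realises $T$, and choose $g_{\vx} \in \lang(\gamma_{\vx})$ with $\psi(\vx) = \psi(g_{\vx})$ for all $\vx \in Y$. Start with $F = T$ and perform rounds $j = 1, \ldots, n$, keeping all of $F$ realised by $\psi$. In round $j$, for each $(s, \vy_j, t) \in F$, take a path from $s$ to $t$ in $\DB$ with label $\psi(g_{\vy_j})$ and cut it into one piece for each symbol of $g_{\vy_j}$. If a piece leads from $s'$ to $t'$ and belongs to a variable $\vy_\ell$, add $(s', \vy_\ell, t')$ to $F$. The new shortcuts are realised by $\psi$, and now $s \xrightarrow{g_{\vy_j}} t$ in $\DB + F$. Since $\ell > j$, no $\vy_j$-shortcut is added in round $j$ or later. Hence the final set $F$ is justified.

If $\gamma_{\vy_j}$ has $r_j$ variable occurrences and none is under a $+$, then $g_{\vy_j}$ has at most $r_j$ variable occurrences. Round $j$ therefore multiplies $|F|$ by at most $1 + r_j \leq 2^{r_j}$, and $r_1 + \cdots + r_n \leq r$.
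\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

By Lemmas~\ref{lem:rules} and~\ref{lem:shortcuts}, $\DB \models q$ if and only if, for some outcome $\Gamma$ and some $h : V_q \to \VD$, the set
\[
T = \{ (h(x_i), \vz_i, h(y_i)) \mid i \in [m] \}
\]
is contained in a justified set $F$. Since $|Y| \leq r + m \leq |q|$, we always have $|F| \leq |q|\,|\VD|^2$. If $q$ is vstar-free, we can also achieve $|F| \leq 2^r m \leq 2^{|q|}$. With either of these bounds as $K$, the following nondeterministic algorithm thus decides $\DB \models q$.
\begin{enumerate}
\item Guess $\Gamma$, $h$ and a set $F \supseteq T$ of at most $K$ shortcuts.
\item For each $\vx \in Y$ in turn, put one pebble on $s$ for each $(s, \vx, t) \in F$. Guess a word of $\lang(\gamma_{\vx})$ symbol by symbol, storing only the current state of an NFA for $\gamma_{\vx}$. For each symbol, move every pebble along some arc of $\DB + F$ with this label, and reject if there is none. At the end of the word, reject unless the pebble of each $(s, \vx, t)$ is on $t$.
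\item Accept.
\end{enumerate}
Step~2 can succeed exactly if $F$ is justified. The system $\Gamma$ and the NFA take $\poly(|q|)$ bits. Apart from these, we store $h$, $F$ and at most $K$ pebbles, so the total space is
\[
\poly(|q|) + O\bigl((|q| + K) \log(|q| + |\DB|)\bigr).
\]
For a fixed vstar-free query and $K = 2^{|q|}$, this is $O(\log |\DB|)$, which gives $\NL$. For an arbitrary query and $K = |q|\,|\VD|^2$, it is polynomial, and nondeterministic polynomial space equals $\PSpace$~\cite{Savitch1970}. \qed

\subsection{$\PSpace$-Completeness}

The $\PSpace$ bounds are optimal by Schmid's reduction~\cite[Theorems~1 and~3]{Schmid2020}, which we repeat with different markers.\footnote{Theorem~1 of~\cite{Schmid2020} is stated for $\#\,\vx\{(\ta \vee \tb)^*\}(\#\#\,\vx)^*\#\#\#$, and a change is needed there. Every word of this xregex has a suffix in $\#(\ta \vee \tb)^*\#\#\#$ that is again a word of the xregex. As a Boolean query, it is thus equivalent to a $\CRPQ$.}

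\begin{corollary}
Let $\{\ta, \tb, \tc, \#\} \subseteq \Sigma$. Then $\vsf$-$\Eval$ is $\PSpace$-complete in combined-complexity, and $\CXRPQ$-$\Eval$ is $\PSpace$-complete in both combined- and data-complexity.
\end{corollary}

\begin{proof}
It is $\PSpace$-hard to decide whether given finite automata $M_1, \ldots, M_k$ over $\{\ta, \tb\}$, without $\varepsilon$-transitions, accept a common word~\cite{Kozen1977}. Take their disjoint union and two new nodes $s$ and $t$. Add a $\tc$-arc from $s$ to the initial state of $M_1$, $\#$-arcs from the final states of $M_i$ to the initial state of $M_{i+1}$, and $\tc$-arcs from the final states of $M_k$ to $t$. The path labels of the form $\tc\, w\, \tc$ are exactly the words $\tc\, w_1 \# \cdots \# w_k\, \tc$ with each $w_i$ accepted by $M_i$. So the single-edge query with label $\tc\,\vx\{(\ta \vee \tb)^*\}(\#\,\vx)^*\,\tc$ holds if and only if there is a common word. The same is true for the vstar-free query with $k - 1$ copies of $\#\,\vx$ in place of $(\#\,\vx)^*$.
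\end{proof}

\section{$\CXRPQ$ with Bounded Image Size}\label{sec:bounded}

The class $\CXRPQ^{\leq k}$ consists of all $\CXRPQ$s, where now only matches with $|\psi(\vx)| \leq k$ for all $\vx \in X$ are admitted. For $\CXRPQ^{\log}$, the bound is $k = \log |\DB|$. The first half of the next result is~\cite[Theorem~6]{Schmid2020}. The second half improves the data-complexity bound of nondeterministic space $O(\log^2 |\DB|)$ from~\cite[Corollary~1]{Schmid2020}.

\begin{theorem}
For every fixed $k$, $\CXRPQ^{\leq k}$-$\Eval$ is in $\NP$ in combined-complexity and in $\NL$ in data-complexity. The same holds for $\CXRPQ^{\log}$-$\Eval$.
\end{theorem}

\begin{proof}
Guess an outcome $\Gamma$, a mapping $h : V_q \to \VD$, and words $\psi(\vx)$ of length at most $k$ for all $\vx \in X$. For $\vx \in Y$, take an NFA for $\gamma_{\vx}$ and replace each transition on a variable $\vy$ by a path that spells $\psi(\vy)$. The resulting NFA $N_{\vx}$ accepts $\psi(\lang(\gamma_{\vx}))$. By Lemma~\ref{lem:rules}, it remains to check that $N_{\vx}$ accepts $\psi(\vx)$ for all $\vx \in X$, and that $N_{\vz_i}$ accepts the label of some path from $h(x_i)$ to $h(y_i)$ for all $i \in [m]$. Each check is a reachability test in a product graph of polynomial size, which gives $\NP$.

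The automata $N_{\vx}$ need not be stored, since a new state is named by an original transition and a position in some $\psi(\vy)$. As $\Sigma$ is fixed, the algorithm uses space $O(k + \log |\DB|)$ for a fixed query.
\end{proof}

\section{Conclusions and Open Problems}

Variable-star freeness enters our argument in a single place, namely in the bound on the number of shortcuts. It accounts for the difference between $\NL$ and $\PSpace$ in data-complexity, and it makes no difference to the combined-complexity. Our algorithms also test whether a given tuple is an answer to a non-Boolean query, since it suffices to fix $h$ on the output variables.

Any other class of queries for which a constant number of shortcuts suffices is in $\NL$ in data-complexity by the same algorithm. It would be interesting to know which queries with variables under a star have this property. We have not addressed the questions of~\cite{Schmid2020} on expressive power and conciseness.

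\end{document}
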